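\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem*{thD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defi}[pro]{Definition}
\newtheorem{rk}[pro]{Remark}
\newtheorem{ex}[pro]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rad}{rad}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Do}{\Delta^{\circ}}

\begin{document}
\title{Standardly stratified ringoids over arbitrary posets}
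\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mendoza, Ort\'{\i}z, S\'aenz and Santiago characterized the Hom-finite standardly
stratified ringoids with well-ordered strata by a chain of ideals and a noetherian
condition. We give a characterization for all ringoids and all posets of strata, in
three forms: by ideals, by the vanishing of $\Ext^2$, and by the existence of a
characteristic tilting module. Over a well-founded poset the noetherian condition
becomes finite presentation of the standard modules, and it disappears when
transfinite filtrations are allowed. We also determine exactly the posets over which
the chain of ideals alone is enough.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quasi-hereditary algebras of E. Cline, B. Parshall and L. Scott \cite{CPS} can be
recognized in three ways: by a chain of heredity ideals, by filtrations of the
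projective modules with standard factors, and by the vanishing of $\Ext^2$ between
standard and costandard modules; see V. Dlab and C. M. Ringel \cite{DR1,DR2}. Each of
these algebras carries a characteristic tilting module \cite{Rin}. There is a parallel
theory for finite dimensional standardly stratified algebras \cite{Dl,ADL,AHLU}.

With infinitely many simple modules, these descriptions come apart. Continuing work of
M. Ort\'{\i}z \cite{Or}, O. Mendoza, M. Ort\'{\i}z, C. S\'aenz and V. Santiago
\cite{MOSS} compared the first two for ringoids or, equivalently, rings with enough
idempotents. They assume that the ringoid is Hom-finite and that the strata are indexed
by an ordinal. Their main result \cite[Theorem A, Corollary B]{MOSS} says that such a
ringoid is standardly stratified if and only if it is ideally standardly stratified and
the partition into strata is noetherian. The last condition amounts to asking that each
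indecomposable projective module have only finitely many non-zero layers. The
quasi-hereditary version is \cite[Theorem C]{MOSS}.

Other extensions of the classical theory also keep finiteness hypotheses. J. Brundan and
C. Stroppel \cite{BS} develop stratified categories and their tilting objects over an
algebraically closed field. They require local finite dimensionality, finitely many
simple objects in each stratum, and finiteness conditions on the poset. A. Kleshchev
\cite{Kl} relates filtrations to finite chains of ideals in graded algebras. Criteria
involving $\Ext^2$ occur in \cite{BS} and, in a graded setting, in work of A. Khoroshkin
\cite{Kh}. G. Wiggins \cite{Wi}, extending a theorem of H. Krause \cite{Kr}, gives both a
degree two criterion and an ideal-theoretic one for finite dimensional algebras.

Here we remove Hom-finiteness, the Krull--Schmidt property and the well-ordering from
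the main result of \cite{MOSS}, and we identify what the noetherian condition means. We
first fix the language.

Let $\La=\bigoplus_{x,y\in X}e_x\La e_y$ be any ring with enough idempotents. The
orthogonal idempotents $e_x$ need not be primitive. Modules are unitary right modules
unless we say otherwise, and $P_x:=e_x\La$. Let $\rho:X\to S$ be a map to a poset, whose
elements we call {\bf levels}. We write $\ep_s$ for the formal sum of the $e_x$ with
$\rho(x)=s$, so that $M\ep_s=\bigoplus_{\rho(x)=s}Me_x$, and we set
$\Supp M:=\{s\in S: M\ep_s\neq0\}$. For a lower (that is, downward closed) set
$J\subseteq S$, let $I_J$ be the ideal generated by the $e_x$ with $\rho(x)\in J$. The
symbols $I_{<s}$, $I_{\le s}$ and $I_{\not\ge s}$ have the evident meaning. We call
$\rho$ a {\bf stratification} if
\begin{equation}\tag{S}
I_JI_{J'}=I_{J\cap J'}\quad\text{for all lower sets }J,J'.
\end{equation}
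This is automatic if $S$ is linearly ordered, and in general it is forced by the
filtrations that we are looking for (Remark \ref{necessary}). Throughout the paper
$\rho$ is a stratification.

The right and left {\bf standard modules} are
\[
\Delta_x:=P_x/U_x,\ \text{ where } U_x:=P_xI_{<\rho(x)},\qquad
\Do_x:=\La e_x/I_{<\rho(x)}e_x .
\]
Let $\Delta(s)$ and $\Do(s)$ be their direct sums over $\rho^{-1}(s)$. The
{\bf stratum} $\Gamma_s:=\ep_s(\La/I_{<s})\ep_s$ acts on $\Delta(s)$ from the left and
on $\Do(s)$ from the right. Each $\Gamma_s$-module $V$ gives a {\bf costandard module}
$\nabla_s(V):=\bigoplus_x\Hom_{\Gamma_s}(e_x\Do(s),V)$.

We write $\Add M$ for the class of summands of direct sums of copies of $M$. A
{\bf $\Delta$-filtration} is a continuous well-ordered filtration in which each factor
lies in $\Add\Delta(s)$ for some $s$. The modules having one form the class
$\F(\Delta)$. Those having one of finite length with finitely generated factors form
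$\F_f(\Delta)$. We call $\La$ {\bf standardly stratified} if every $P_x$ is in
$\F_f(\Delta)$, and {\bf transfinitely standardly stratified} if every $P_x$ is in
$\F(\Delta)$.

Put $\La_s:=\La/I_{\not\ge s}$ and $H_s:=\La_s\ep_s\La_s$. We say that $\La$ has
{\bf projective layers} if each ideal $H_s$ is a projective right $\La_s$-module. If in
addition each $e_xH_s$ is finitely generated, $\La$ is {\bf ideally standardly
stratified}. In the setting of \cite{MOSS}, standardly stratified and ideally standardly
stratified have the same meaning as there (Section \ref{last}). Finally, let
\[
\B:=\{Y:\Ext^1(\Delta_x,Y)=0\text{ for all }x\},\qquad \A:=\{M:\Ext^1(M,\B)=0\},
\]
and consider the condition
\begin{itemize}
\item[(M)] the support of each non-zero finitely generated module has a minimal element.
\end{itemize}
As in \cite{MOSS}, our order is opposite to the usual order on weights, so (M) asks for
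the existence of highest weights. It is automatic when $S$ is {\bf well-founded}, that
is, has no infinite strictly descending sequence.

\begin{thA}
For an arbitrary ring with enough idempotents, stratified by an arbitrary poset, the
following conditions are equivalent.
\begin{itemize}
\item[(a)] $\La$ is standardly stratified.
\item[(b)] $\La$ has projective layers, every $\Delta_x$ is finitely presented, and
{\rm(M)} holds.
\item[(c)] $\Ext^2(\Delta_x,\nabla_s(V))=0$ for all $x,s,V$, every $U_x$ is finitely
presented, and {\rm(M)} holds.
\item[(d)] $\La$ is transfinitely standardly stratified and $\B$ is closed under direct
sums.
\item[(e)] $\La$ is transfinitely standardly stratified and $\A\cap\B=\Add T$ for some
module $T$.
\end{itemize}
\end{thA}

The module $T$ plays the role of Ringel's characteristic tilting module (Corollary
\ref{tilt}). Over a well-founded poset, and so over any ordinal, there is an equivalence
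with no finiteness hypothesis at all.

\begin{thB}
If $S$ is well-founded, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\La$ is transfinitely standardly stratified.
\item[(b)] $\La$ has projective layers.
\item[(c)] $\Ext^2(\Delta_x,\nabla_s(V))=0$ for all $x,s,V$.
\item[(d)] Each $\Do(s)$ is projective over $\Gamma_s$, and $\Tor_2(\Delta_x,\Do_y)=0$
for all $x,y$.
\end{itemize}
Moreover, $\La$ is standardly stratified if and only if these conditions hold and every
$\Delta_x$ is finitely presented.
\end{thB}

It follows that, for the ideally standardly stratified algebras of \cite{MOSS}, the
partition is noetherian exactly when the standard modules are finitely presented, and
exactly when a characteristic tilting module exists (Corollary \ref{homfin}).

Suppose now that all the rings $e_x\La e_x$ are local. A standardly stratified $\La$ is
{\bf quasi-hereditary} if $\End(\Delta_x)$ is a division ring whenever $\Delta_x\ne0$. We
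call $H_s$ a right (left) {\bf heredity ideal} if it is a projective right (left)
$\La_s$-module and $H_s\rad(\La_s)H_s=0$.

\begin{thC}
Let every $e_x\La e_x$ be local.
\begin{itemize}
\item[(a)] $\La$ is quasi-hereditary, with no non-zero morphisms between non-isomorphic
standard modules of the same level, if and only if every $H_s$ is a right heredity
ideal, every $\Delta_x$ is finitely presented, and {\rm(M)} holds.
\item[(b)] Let $S$ be well-founded. Then all $H_s$ are right heredity ideals if and only
if all $H_s$ are left heredity ideals, if and only if all $\Gamma_s$ are semisimple and
$\Tor_2(\Delta_x,\Do_y)=0$ for all $x,y$.
\item[(c)] Let $S$ be well-founded and let $\La$ be as in {\rm(a)}. Each $\Delta_x\neq0$
embeds, with cokernel in $\F(\Delta)$, in a module $T(x)\in\A\cap\B$ with local
endomorphism ring. Every module in $\A\cap\B$ is a direct sum of modules $T(x)$, and the
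summands are unique up to isomorphism and order.
\end{itemize}
\end{thC}

One would like the chain of ideals to be enough by itself, as it is for finite
dimensional algebras. Our last theorem says precisely when this is so.

\begin{thD}
Let $S$ be a poset, and consider the ideally standardly stratified rings with levels
in $S$.
\begin{itemize}
\item[(a)] All of them are standardly stratified if and only if $\{t:t\le s\}$ is finite
for every $s\in S$.
\item[(b)] All of them are transfinitely standardly stratified if and only if $S$ is
well-founded.
\item[(c)] All those with finitely presented standard modules are standardly stratified
if and only if $S$ is well-founded.
\end{itemize}
The counterexamples can be chosen Hom-finite over any given field, with all $H_s$ right
heredity ideals.
\end{thD}

The posets in (a) are, after reversing the order, the upper finite posets of \cite{BS}.
We work only with module categories, so the lower finite categories of \cite{BS}, which
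are categories of comodules, are not treated.

Section 3 constructs filtrations from layers, and Section 4 proves the homological
criteria and Theorem B. Theorems A, C and D are proved in Sections 5, 6 and 7,
respectively.

\section{Preliminaries}

{\sc Modules.} Unitary $\La$-modules are modules over the ring obtained by adjoining an
identity to $\La$. Among the latter they are closed under submodules, quotients,
extensions and direct sums, and each $P_x$ stays projective. So $\Ext$ and $\Tor$ are the
same over the two rings, and results on unital rings apply. A module is of type
$\mathrm{FP}_2$ if it has a projective resolution that is finitely generated in degrees
$0,1,2$. This property passes to extensions and direct summands. For $P$ finitely
generated projective, $P/N$ is of type $\mathrm{FP}_2$ if and only if $N$ is finitely
presented.

\medskip
{\sc Filtrations.} A filtration of $M$ is an ascending chain of submodules
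$(M_\beta)_{\beta\le\sigma}$, indexed by an ordinal, with $M_0=0$, $M_\sigma=M$, and
unions at limit ordinals. Its factors are the modules $M_{\beta+1}/M_\beta$. The class
$\F(\Delta)$ contains every module having a filtration with factors in $\F(\Delta)$. We
use three known facts.
\begin{itemize}
\item[(F1)] If $\Ext^n(-,Y)$, for some $n\geq 1$, vanishes on all factors of a filtration
of $M$, then it vanishes on $M$. This is Eklof's lemma \cite[Lemma 1]{ET} with dimension
shifting. The same holds for $\Tor_n(-,N)$, which commutes with direct limits.
\item[(F2)] For a set of modules $\mathcal S$ and a module $M$, there is an exact
sequence $0\to M\to Y\to C\to0$ such that $\Ext^1(\mathcal S,Y)=0$ and $C$ has a
filtration with factors in $\mathcal S$ \cite[Theorem 2]{ET}.
\item[(F3)] Let $\mathcal L$ be a class closed under extensions and direct limits. If
there is an exact sequence $0\to M\to Y\to C\to 0$ with $C\in\mathcal L$ and
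$\Ext^1(\mathcal L,Y)=0$, then there is one for which, in addition, every endomorphism of
$Y$ fixing $M$ pointwise is invertible \cite[Section 2.2]{Xu}.
\end{itemize}
In particular $\F(\Delta)\subseteq\A$, by (F1).

\medskip
{\sc Stratifications.} The submodule $MI_J$ is the trace in $M$ of the $P_x$ with
$\rho(x)\in J$. For $s\in S$ put
\[
\lambda_sM:=(M/MI_{<s})\ep_s=M\otimes_\La\Do(s).
\]
The functor $\lambda_s$, with values in $\Gamma_s$-modules, is left adjoint to
$\nabla_s$. If $J$ is a lower set and $s\notin J$, then (S) gives
$I_{\le s}I_J=I_JI_{\le s}\subseteq I_{<s}$. Hence
\begin{equation}\label{basic}
\ep_sI_J\subseteq\ep_sI_{<s}\quad\text{and}\quad I_J\ep_s\subseteq I_{<s}\ep_s
\qquad(s\notin J).
\end{equation}

\begin{lem}\label{elem}
Let $J$ be a lower set and $M$ a module.
\begin{itemize}
\item[(a)] $\Delta_xI_J$ equals $\Delta_x$ if $\rho(x)\in J$, and is zero otherwise. Thus
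$\Supp\Delta_x\subseteq\{t:t\ge\rho(x)\}$. The same holds for $\Do_x$ on the left.
\item[(b)] $\lambda_s(MI_J)\to\lambda_sM$ is bijective if $s\in J$, and
$\lambda_s(MI_J)=0$ if $s\notin J$.
\item[(c)] If $t$ is minimal in $\Supp M$, then $MI_{<t}=0$ and $\lambda_tM=M\ep_t\ne0$.
\item[(d)] If $M\in\F(\Delta)$, then $\Tor_1(M,\La/I_J)=0$. In particular
$\Tor_1(M,\Do_y)=0$ for all $y$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) follows from \eqref{basic}, and (c) from the definitions.

(b) If $s\in J$, then $MI_J\ep_s=M\ep_s$ and $MI_JI_{<s}=MI_{<s}$. If $s\notin J$, then
$MI_J\ep_s=MI_JI_J\ep_s\subseteq MI_JI_{<s}$ by \eqref{basic}.

(d) By (F1) we may take $M=\Delta_x$. The group in question is then
$(U_x\cap P_xI_J)/U_xI_J$. If $\rho(x)\in J$, we have $U_xI_J=U_x$. Otherwise (S) gives
$P_xI_J=P_xI_{\le\rho(x)}I_J=P_xI_{<\rho(x)}I_J=U_xI_J$. Finally, $\Do_y$ is a direct
summand of $\La/I_{<\rho(y)}$.
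\end{proof}

\begin{rk}\label{necessary}
Let $\rho$ be any map, not assumed to satisfy (S). Suppose, as is usual when the strata
are partially ordered, that each $\Delta_x$ is supported in levels $\ge\rho(x)$ and each
$P_x$ has a $\Delta$-filtration using only levels $\le\rho(x)$. Fix $x,y$ and let $J$ be
the set of common lower bounds of $\rho(x)$ and $\rho(y)$. Each factor $Q$ of the
filtration of $P_x$ satisfies $Qe_y\subseteq QI_J$. Induction along the filtration gives
$e_x\La e_y\subseteq I_J$, and this implies (S).
\end{rk}

\section{Layers and standard filtrations}

We now adapt the trace filtration of \cite{DR2} and \cite[Section 4]{MOSS} to an
arbitrary poset. The chain of lower sets has to be chosen separately for each module.

\begin{defi}
The {\bf $s$-th layer} $L_sM$ of a module $M$ is the submodule of $M/MI_{\not\ge s}$
generated by the image of $M\ep_s$. We say that $M$ has {\bf projective layers} if each
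$L_sM$ is a projective $\La_s$-module.
\end{defi}

Since $H_s=\bigoplus_xL_sP_x$, the ring $\La$ has projective layers if and only if every
$P_x$ does. The next lemma is a form of the classical description of a projective
idempotent ideal as a tensor product \cite{DR1}.

\begin{lem}\label{layer}
Let $J$ be a lower set, $s$ a minimal element of $S\setminus J$, and
$L:=MI_{J\cup\{s\}}/MI_J$.
\begin{itemize}
\item[(a)] $\Add\Delta(s)$ consists of the projective $\La/I_J$-modules $Q$ that are
generated by $Q\ep_s$.
\item[(b)] Multiplication gives an epimorphism
$\mu:\lambda_sM\otimes_{\Gamma_s}\Delta(s)\to L$ whose kernel is supported in
levels $>s$.
\item[(c)] If $L_sM$ is projective over $\La_s$, then $\mu$ is bijective and
$L\simeq L_sM\in\Add\Delta(s)$.
\end{itemize}
\end{lem}
\begin{proof}
We have $I_{<s}\subseteq I_J\subseteq I_{\not\ge s}$, so both inclusions in \eqref{basic}
are equalities. The first gives $\Delta(s)=\ep_s(\La/I_J)$, which proves (a). The second
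gives $L\ep_s=\lambda_sM$. As $L$ is generated by $L\ep_s$ and annihilated by $I_{<s}$,
the map $\mu$ is defined and onto. It is bijective in level $s$, and its domain is
supported in levels $\geq s$. This proves (b).

(c) The module $L_sM$ is the module $L$ for the lower set $\{t:t\not\ge s\}$. By (a) it
lies in $\Add\Delta(s)$. The map $Q\ep_s\otimes_{\Gamma_s}\Delta(s)\to Q$ is bijective
for $Q=\Delta(s)$, hence for all $Q\in\Add\Delta(s)$. So the composite of $\mu$ with the
natural epimorphism $L\to L_sM$ is bijective, and therefore both maps are.
\end{proof}

\begin{pro}\label{trunc}
Let $M$ have a $\Delta$-filtration with factors $Q_\beta\in\Add\Delta(s_\beta)$, and let
$J$ be a lower set. Then $MI_J$ has a filtration whose factors are the $Q_\beta$ with
$s_\beta\in J$, and $M/MI_J$ has one whose factors are the remaining $Q_\beta$. In
particular, $M$ has projective layers.
\end{pro}
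\begin{proof}
Let $(M_\beta)$ be the filtration. Lemma \ref{elem} (d), applied to $M/M_\beta$, gives
$M_\beta\cap MI_J=M_\beta I_J$. So the induced filtrations of $MI_J$ and $M/MI_J$ have
factors $Q_\beta I_J$ and $Q_\beta/Q_\beta I_J$. The first assertion now follows from
Lemma \ref{elem} (a). Applying it twice, we see that $L_sM$ is filtered by the $Q_\beta$
with $s_\beta=s$. These are projective over $\La_s$, so $L_sM$ is their direct sum.
\end{proof}

\begin{pro}\label{build}
Let $M$ have projective layers, and suppose that the support of each non-zero module
$M/MI_J$ has a minimal element. Then $M$ has a $\Delta$-filtration whose factors are the
layers $L_tM$ for certain pairwise distinct levels $t\in\Supp M$.
\end{pro}
\begin{proof}
We construct an increasing chain of lower sets $J_\beta$, starting with $J_0=\emptyset$
and taking unions at limit ordinals. If $MI_{J_\beta}\ne M$, choose $t$ minimal in
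$\Supp(M/MI_{J_\beta})$ and put $J:=J_\beta\cup\{r:r<t\}$. Then $MI_J=MI_{J_\beta}$, and
$t$ is a minimal element of $S\setminus J$. Put $J_{\beta+1}:=J\cup\{t\}$. By Lemma
\ref{layer} (c),
\[
MI_{J_{\beta+1}}/MI_{J_\beta}\simeq L_tM\in\Add\Delta(t).
\]
The sets $J_\beta$ increase strictly, so the construction stops, and then
$MI_{J_\beta}=M$.
\end{proof}

\begin{pro}\label{finite}
\begin{itemize}
\item[(a)] If every $\Delta_x$ is finitely presented, then each finitely generated
$M\in\F(\Delta)$ lies in $\F_f(\Delta)$.
\item[(b)] If $\La$ is standardly stratified, then every $U_x$ is finitely presented and
{\rm(M)} holds.
\end{itemize}
\end{pro}
\begin{proof}
A finitely generated module in $\Add\Delta(s)$ is a summand of a finite direct sum of
modules $\Delta_x$. So it is finitely presented if they are.

(a) We use induction on the length $\sigma$ of a $\Delta$-filtration $(M_\beta)$. If
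$\sigma$ is a limit ordinal, then $M=M_\beta$ for some $\beta<\sigma$. If
$\sigma=\beta+1$, the last factor $M/M_\beta$ is finitely generated, hence finitely
presented, and so $M_\beta$ is finitely generated. In both cases the induction hypothesis
applies to $M_\beta$.

(b) By Proposition \ref{trunc}, $U_x\in\F_f(\Delta)$, so $U_x$ is finitely generated.
Therefore all $\Delta_x$ are finitely presented, and so are all modules in
$\F_f(\Delta)$, including the $U_x$.

Let $N\ne0$ be a quotient of a finite direct sum $P$ of modules $P_x$. Let $E$ be the
finite set of levels used in a finite $\Delta$-filtration of $P$. By Proposition
\ref{trunc}, $PI_J$ does not change if $J$ is replaced by the lower set generated by
$J\cap E$. Hence $NI_J=\sum_{r\in J\cap E}NI_{\le r}$ for every lower set $J$. Taking
$J=S$, we find $t\in E$ with $NI_{\le t}\ne0$, and we choose $t$ minimal in $E$ with this
property. The same formula then gives $NI_{<t}=0$. Thus $t$ is a minimal element of
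$\Supp N$.
\end{proof}

\section{Homological criteria for ringoids}

In the classical theory the criterion in degree two is proved by induction on the number
of strata. We give two substitutes for that induction, one for well-founded posets and
one for arbitrary posets.

\begin{lem}\label{split}
Let $0\to K\to P\to M\to0$ be exact with $P$ projective, and let $s\in S$. Then
$\Ext^1(M,\nabla_s(V))=0$ for all $V$ if and only if $\lambda_sK\to\lambda_sP$ is a split
monomorphism. In that case $\Tor_1(M,\Do(s))=0$, and $\lambda_sM$ is a direct summand of
$\lambda_sP$.
\end{lem}
\begin{proof}
By adjunction, $\Ext^1(M,\nabla_s(V))$ is the cokernel of
$\Hom_{\Gamma_s}(\lambda_sP,V)\to\Hom_{\Gamma_s}(\lambda_sK,V)$. This map is onto for all
$V$ exactly when the identity of $\lambda_sK$ factors through $\lambda_sP$. The map
$\lambda_sK\to\lambda_sP$ has kernel $\Tor_1(M,\Do(s))$ and cokernel $\lambda_sM$.
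\end{proof}

\begin{lem}\label{orth}
If $\La$ is transfinitely standardly stratified, then $\Ext^2(\Delta_x,\nabla_s(V))=0$
for all $x,s,V$.
\end{lem}
\begin{proof}
By Lemma \ref{elem} (b), each map $\lambda_sU_y\to\lambda_sP_y$ is bijective or has zero
domain. So $\Ext^1(\Delta_y,\nabla_s(V))=0$ for all $y$. Since $U_x\in\F(\Delta)$ by
Proposition \ref{trunc}, (F1) gives
$\Ext^2(\Delta_x,\nabla_s(V))=\Ext^1(U_x,\nabla_s(V))=0$.
\end{proof}

The first step of the next proof is in the spirit of the homological theory of
idempotent ideals \cite{APT}.

\begin{pro}\label{torcrit}
Let $S$ be well-founded, and let $\Tor_2(\Delta_x,\Do_y)=0$ for all $x,y$. If
$\lambda_sM$ is projective over $\Gamma_s$ and $\Tor_1(M,\Do(s))=0$ for every $s$, then
$M\in\F(\Delta)$.
\end{pro}
\begin{proof}
Extend the order of $S$ to a well-order. The new predecessors of $s$ form a lower set for
the old order, which contains the old predecessors and does not contain $s$. By
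\eqref{basic}, the modules $\Delta_x$, $\Do_x$ and the rings $\Gamma_s$ are unchanged. So
we may assume that $S$ is an ordinal.

\emph{Step 1: if $NI_{<t}=0$, then $\Tor_i(N,\Do(t))=0$ for $i=1,2$.} Choose an exact
sequence of left modules
\[
0\to B\to G\to\La\ep_t\to\Do(t)\to0,
\]
where $G$ is a direct sum of modules $\La e_y$ with $\rho(y)<t$. For $\rho(x)\ge t$ we
have $\Delta_x\otimes G=0$, and therefore
$\Delta_x\otimes B\simeq\Tor_2(\Delta_x,\Do(t))=0$. Suppose that
$\overline B:=B/I_{<t}B$ is non-zero, and choose $x$ of least level with
$e_x\overline B\ne0$. Then $\rho(x)\ge t$ and
$\Delta_x\otimes\overline B=e_x\overline B\neq0$, a contradiction. So $B=I_{<t}B$. Hence
$\Do(t)$ has a projective resolution whose terms in degrees $1$ and $2$ are sums of
modules $\La e_y$ with $\rho(y)<t$. The functor $N\otimes-$ kills both terms.

\emph{Step 2.} Put $M_r:=MI_{<r}$ and $Q_r:=M_{r+1}/M_r$. The $M_r$ form a filtration of
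$M$. Lemma \ref{layer} (b) gives exact sequences
\[
0\to K_r\to D_r\to Q_r\to0,\qquad
D_r:=\lambda_rM\otimes_{\Gamma_r}\Delta(r)\in\Add\Delta(r),
\]
with $K_r$ supported in levels $>r$. It is enough to prove that all $K_r$ vanish. Suppose
not. Let $t$ be the least element of $\bigcup_r\Supp K_r$, say $t\in\Supp K_s$. Then
$s<t$. Write $h_i:=\Tor_i(-,\Do(t))$, so that $h_0=\lambda_t$.

For every $r$ we have $h_2(D_r)=0$ by hypothesis. Also $h_1(K_r)=0$ by Step 1, because
$K_rI_{<t}=0$. So $h_2(Q_r)=0$ for all $r$, and $h_2(M/M_{s+1})=0$ by (F1). It follows
that $h_1(M_{s+1})$ embeds in $h_1(M)=0$. By Lemma \ref{elem} (b),
$h_0(M_s)=0=h_0(D_s)$. The exact sequences
\[
h_1(M_{s+1})\to h_1(Q_s)\to h_0(M_s),\qquad h_1(Q_s)\to h_0(K_s)\to h_0(D_s)
\]
now give $\lambda_tK_s=0$. This contradicts Lemma \ref{elem} (c).
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
Propositions \ref{trunc} and \ref{build} give (a) $\Leftrightarrow$ (b), and Lemma
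\ref{orth} gives (a) $\Rightarrow$ (c). As a $\Gamma_s$-module,
$\Do(s)=\bigoplus_x\lambda_sP_x$. So (d) $\Rightarrow$ (a) is Proposition \ref{torcrit}
for $M=P_x$.

(c) $\Rightarrow$ (d) We have $\Ext^1(U_x,\nabla_s(V))=0$ for all $V$. By Lemma
\ref{split}, $\Tor_2(\Delta_x,\Do(s))=\Tor_1(U_x,\Do(s))=0$. We show by induction on
$\rho(x)$ that $\lambda_sP_x$ is projective. It is zero if $\rho(x)\not\ge s$, and it is
$e_x\Gamma_s$ if $\rho(x)=s$. If $\rho(x)>s$, it equals $\lambda_sU_x$. Now $U_x$ is a
quotient of a direct sum $P$ of modules $P_y$ with $\rho(y)<\rho(x)$. By Lemma
\ref{split}, $\lambda_sU_x$ is a summand of $\lambda_sP$, which is projective by
induction.

The last assertion of the theorem follows from Proposition \ref{finite}.
\end{proof}

\begin{pro}\label{extcrit}
Let $S$ be arbitrary. Suppose that {\rm(M)} holds, that every $U_x$ is finitely
presented, and that $\Ext^2(\Delta_x,\nabla_s(V))=0$ for all $x,s,V$. Then $\La$ is
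standardly stratified.
\end{pro}
\begin{proof}
Fix $P=P_x$, and let $\D$ be the set of lower sets $J$ with $P/PI_J\in\F_f(\Delta)$. It
contains $S$, and we must show that it contains $\emptyset$. All modules in
$\F_f(\Delta)$ are of type $\mathrm{FP}_2$, so $PI_J$ is finitely presented for
$J\in\D$.

\emph{Step 1: $\D$ has a minimal element.} Let $\C\subseteq\D$ be a non-empty chain with
intersection $J_\infty$. By Zorn's lemma it suffices to show that $PI_{J_\infty}=PI_J$
for some $J\in\C$. Suppose not. The modules $PI_J$, $J\in\C$, are finitely generated, so
there is a submodule $R\supseteq PI_{J_\infty}$ of $P$ that is maximal among those
containing none of them. By (M), $\Supp(P/R)$ has a minimal element $t$. Thus
$PI_{<t}\subseteq R$ and $PI_{\le t}\not\subseteq R$. In particular $t\notin J_\infty$.
Since $R$ is maximal and $\C$ is a chain, there is $J\in\C$ with $t\notin J$ and
$PI_J\subseteq R+PI_{\le t}$. Multiplying by $I_J$ and using (S), we obtain
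\[
PI_J\subseteq R+PI_{\le t}I_J\subseteq R+PI_{<t}=R,
\]
a contradiction.

\emph{Step 2: a minimal element $J$ of $\D$ is empty.} Put $N:=PI_J$. As $N$ is finitely
generated, it equals $PI_{J_0}$ for a lower set $J_0\subseteq J$ generated by finitely
many elements. Minimality gives $J=J_0$. If $J\ne\emptyset$, it therefore has a maximal
element $s$. Put $J':=J\setminus\{s\}$ and $Q:=PI_J/PI_{J'}=N/NI_{J'}$.

For all $t$ and $V$ we have $\Ext^1(N,\nabla_t(V))=\Ext^2(P/N,\nabla_t(V))=0$, so Lemma
\ref{split} applies to $N$. The module $N$ is a quotient of a finite sum of modules $P_y$
with $\rho(y)\in J$. For these, $\lambda_sP_y$ is $e_y\Gamma_s$ or zero, since $s$ is
maximal in $J$. Hence $\lambda_sP=\lambda_sN$ is finitely generated and projective. Lemma
\ref{layer} (b) gives an exact sequence $0\to K\to D\to Q\to0$ of $\La/I_{J'}$-modules,
where $D\in\Add\Delta(s)$ is finitely generated and $K$ is supported in levels $>s$.
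Since $Q=N/NI_{J'}$ is finitely presented over $\La/I_{J'}$, the module $K$ is finitely
generated.

Suppose $K\ne0$, and use (M) to choose $t$ minimal in $\Supp K$. Then $t>s$, so
$t\notin J$ and $\lambda_t(NI_{J'})=0=\lambda_tD$. Also $\Tor_1(N,\Do(t))=0$. The long
exact sequences give first $\Tor_1(Q,\Do(t))=0$ and then $\lambda_tK=0$, contrary to
Lemma \ref{elem} (c). So $Q\simeq D$ and $J'\in\D$. This contradicts the minimality
of $J$.
\end{proof}

\section{Characteristic tilting modules}

In this section $S$ is arbitrary. We show that the standard filtrations are finite
exactly when $\B$ is closed under direct sums. The model for this is the Bass--Papp
theorem, by which a ring is right noetherian exactly when direct sums of injective right
modules are injective \cite[(3.46)]{Lam}. We begin with a transfinite form of Ringel's
universal extensions \cite{Rin}.

\begin{lem}\label{Tx}
For each $x$ there is a module $T_x\in\F(\Delta)\cap\B$ containing $\Delta_x$, such that
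$T_x/\Delta_x$ is filtered by modules $\Delta_y$ with $\rho(y)>\rho(x)$.
\end{lem}
\begin{proof}
Apply (F2) to $\Delta_x$ and the set $\{\Delta_y:\rho(y)>\rho(x)\}$, and call the middle
term $T_x$. It is supported in levels $\ge\rho(x)$. If $\rho(y)\not>\rho(x)$, it follows
that $T_xI_{<\rho(y)}=0$. So $\Hom(U_y,T_x)=0$, and $\Ext^1(\Delta_y,T_x)=0$ for these
$y$ as well.
\end{proof}

\begin{lem}\label{embed}
Suppose that every direct sum of modules $T_x$ lies in $\B$, and let $M\in\F(\Delta)$.
\begin{itemize}
\item[(a)] $M$ embeds in a direct sum of modules $T_x$ with cokernel in $\F(\Delta)$.
\item[(b)] If $M$ is finitely generated, then $M\in\F_f(\Delta)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Let $(M_\beta)_{\beta\le\sigma}$ be a $\Delta$-filtration with factors $Q_\beta$.
Realize $Q_\beta$ as a summand of a direct sum $D_\beta$ of standard modules of one
level. Let $W_\beta\supseteq D_\beta$ be the corresponding direct sum of modules $T_x$.
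Then $W_\beta/Q_\beta\in\F(\Delta)$.

We construct compatible monomorphisms
$f_\beta:M_\beta\to\bigoplus_{\gamma<\beta}W_\gamma$, taking unions at limit ordinals.
The codomain of $f_\beta$ lies in $\B$, so $f_\beta$ extends to $M_{\beta+1}$. Let
$f_{\beta+1}$ have as components this extension and the map
$M_{\beta+1}\to Q_\beta\subseteq W_\beta$. By the snake lemma, $f_{\beta+1}$ is injective
and there is an exact sequence
\[
0\to\operatorname{Coker}f_\beta\to\operatorname{Coker}f_{\beta+1}\to W_\beta/Q_\beta\to0.
\]
These cokernels form a filtration of $\operatorname{Coker}f_\sigma$, which is therefore
in $\F(\Delta)$.

(b) The image of $f_\sigma$ lies in the sum of finitely many of the summands $T_x$, and
its projection to $W_\beta$ contains $Q_\beta$. So almost all $Q_\beta$ vanish. Each of
the others lies in a finite subsum of $D_\beta$ and is a direct summand of it, hence is
finitely generated.
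\end{proof}

The next lemma is a standard pushout argument for cotorsion pairs; compare \cite{ET}.

\begin{lem}\label{summand}
If $\La$ is transfinitely standardly stratified, then each $M\in\A$ is a direct summand
of a module in $\F(\Delta)$.
\end{lem}
\begin{proof}
Write $M=P/K$, where $P$ is a direct sum of modules $P_x$. By (F2), $K$ embeds in some
$Y\in\B$ with $Y/K\in\F(\Delta)$. The pushout $E$ of $P\leftarrow K\to Y$ contains $P$
with quotient $Y/K$, so $E\in\F(\Delta)$. The sequence $0\to Y\to E\to M\to0$ splits.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
Condition (a) implies (b) and (c), by Propositions \ref{trunc} and \ref{finite} (b) and
Lemma \ref{orth}. If (b) holds, then $P_x\in\F(\Delta)$ by Proposition \ref{build}, and
$P_x\in\F_f(\Delta)$ by Proposition \ref{finite} (a). The implication (c) $\Rightarrow$
(a) is Proposition \ref{extcrit}.

(a) $\Rightarrow$ (d) The modules $P_x$ and $U_x$ are finitely generated. So
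$\Ext^1(\Delta_x,-)$, the cokernel of $\Hom(P_x,-)\to\Hom(U_x,-)$, commutes with direct
sums.

(d) $\Rightarrow$ (e) Put $T:=\bigoplus_xT_x$. Then $\Add T\subseteq\A\cap\B$.
Conversely, let $M\in\A\cap\B$. By Lemmas \ref{summand} and \ref{embed} (a), there are
inclusions $M\subseteq E\subseteq W$, where $M$ is a summand of $E\in\F(\Delta)$,
$W\in\Add T$ and $W/E\in\F(\Delta)$. Both $E/M$ and $W/E$ lie in $\A$, and hence so does
$W/M$. As $M\in\B$, the inclusion $M\subseteq W$ splits.

(e) $\Rightarrow$ (a) The class $\A\cap\B$ contains every $T_x$ and is closed under
direct sums. So Lemma \ref{embed} (b) applies to each $P_x$.
\end{proof}

The existence of some $T$ as in (e), for $\La$ standardly stratified, also follows from a
general theorem on cotorsion pairs whose right-hand class is closed under direct limits
\cite{AST}. The argument above gives $T$ explicitly and proves the converse.

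\begin{cor}\label{tilt}
Let $\La$ be standardly stratified and $T=\bigoplus_xT_x$. Then $\Ext^n(T,W)=0$ for all
$n\ge1$ and $W\in\Add T$. There is an exact sequence $0\to\La\to W^0\to W^1\to\cdots$
with all $W^i\in\Add T$ and all cokernels in $\F(\Delta)$.
\end{cor}
\begin{proof}
For $Y\in\B$ and $n\geq1$ we have $\Ext^{n+1}(\Delta_x,Y)=\Ext^n(U_x,Y)$, and
$U_x\in\F(\Delta)$. Induction on $n$ and (F1) give $\Ext^n(\F(\Delta),\B)=0$. The exact
sequence is obtained by iterating Lemma \ref{embed} (a).
\end{proof}

\section{Heredity ideals in ringoids}

In this section every ring $e_x\La e_x$ is local. A ring with enough idempotents is
called semisimple if all its modules are semisimple.

\begin{lem}\label{ss}
For $s\in S$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] $H_s\rad(\La_s)H_s=0$.
\item[(b)] Every non-zero morphism $\Delta_y\to\Delta_x$ with $\rho(x)=\rho(y)=s$ is
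invertible.
\item[(c)] $\Gamma_s$ is semisimple.
\end{itemize}
In that case the simple $\Gamma_s$-modules are the non-zero modules $e_x\Gamma_s$.
\end{lem}
\begin{proof}
By \eqref{basic}, $\Gamma_s=\ep_s\La_s\ep_s$, and $\Delta_x=e_x\La_s$ for $\rho(x)=s$. So
$\Hom(\Delta_y,\Delta_x)=e_x\Gamma_se_y=\Hom_{\Gamma_s}(e_y\Gamma_s,e_x\Gamma_s)$. If
$\Delta_x$ and $\Delta_y$ are non-zero, their endomorphism rings are local, and
$e_x\rad(\La_s)e_y$ consists of the non-invertible morphisms. Since (a) says that
$\ep_s\rad(\La_s)\ep_s=0$, it is equivalent to (b). If (b) holds, every non-zero element
of $e_x\Gamma_se_y$ generates $e_x\Gamma_s$. So $e_x\Gamma_s$ is simple or zero, which
gives (c) and the last assertion. If (c) holds, each non-zero $e_x\Gamma_s$ is
indecomposable and hence simple, and (b) is Schur's lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem C]
(a) Combine Lemma \ref{ss} with the equivalence of (a) and (b) in Theorem A.

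(b) Over a semisimple $\Gamma_s$ every module is projective. By Lemma \ref{ss} and
Theorem B, all $H_s$ are right heredity ideals if and only if $H_s\rad(\La_s)H_s=0$ for
all $s$ and $\Tor_2(\Delta_x,\Do_y)=0$ for all $x,y$. These two conditions, like (S), are
unchanged on passing to the opposite ring. The first says that all $\Gamma_s$ are
semisimple.

(c) By Proposition \ref{torcrit} and Lemma \ref{elem} (d),
\[
\F(\Delta)=\{M:\Tor_1(M,\Do_y)=0\text{ for all }y\}.
\]
This class is closed under direct limits and summands, and it equals $\A$ by Lemma
\ref{summand}. Let $\Delta_x\ne0$. By Lemma \ref{Tx} and (F3), there is an embedding
$\Delta_x\subseteq T(x)\in\B$, with cokernel in $\F(\Delta)$, such that every
endomorphism of $T(x)$ fixing $\Delta_x$ pointwise is invertible. It has the following
property.
\begin{itemize}
\item[$(*)$] If $\Delta_x\subseteq Y\in\B$ and $Y/\Delta_x\in\F(\Delta)$, then the
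inclusion extends to a split monomorphism $T(x)\to Y$.
\end{itemize}
Indeed, the identity of $\Delta_x$ extends to maps $T(x)\to Y$ and $Y\to T(x)$, and their
composite is invertible.

Taking $Y=T_x$ shows that $T(x)I_{\le\rho(x)}=\Delta_x$. So restriction is a ring
homomorphism from $\End(T(x))$ to the division ring $\End(\Delta_x)$. Let $f$ have
non-zero restriction, and extend the inverse of that restriction to an endomorphism $g$
of $T(x)$. Then $fg$ and $gf$ fix $\Delta_x$ pointwise, so $f$ is invertible. Hence
$\End(T(x))$ is local.

We decompose $W\in\A\cap\B$ as in Matlis' theorem on injective modules
\cite[(3.48)]{Lam}. Consider the independent sets of submodules of $W$, each isomorphic
to some $T(x)$, whose sum $N$ satisfies $W/N\in\F(\Delta)$. Since $\F(\Delta)$ is closed
under direct limits, there is a maximal such set. Its sum $N$ lies in $\B$ by Theorem A,
so $W=N\oplus Y$ with $Y\in\F(\Delta)\cap\B$. Suppose $Y\ne0$, and let $s$ be minimal in
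$\Supp Y$. By Proposition \ref{trunc} and Lemmas \ref{layer} (c) and \ref{ss}, the module
$YI_{\le s}\simeq\lambda_sY\otimes_{\Gamma_s}\Delta(s)$ is a non-zero direct sum of
standard modules, and $Y/YI_{\le s}\in\F(\Delta)$. So $Y$ contains some $\Delta_x\neq0$
with quotient in $\F(\Delta)$. By $(*)$, $T(x)$ is a summand of $Y$, contrary to
maximality. Thus $W=N$. Uniqueness is the Krull--Remak--Schmidt--Azumaya theorem.
\end{proof}

\section{Hom-finite algebras and examples}\label{last}

Let $\La$ be a Hom-finite algebra with enough idempotents over a commutative ring, and
let $\tilde{\A}=\{\tilde{\A}_i\}_{i<\alpha}$ be a partition of the isomorphism classes of
its indecomposable finitely generated projective modules, as in \cite{MOSS}. Split the
given idempotents into primitive ones $e_x$, so that each $e_x\La e_x$ is local. Put
$S=\alpha$, and $\rho(x)=i$ when the class of $P_x$ lies in $\tilde{\A}_i$.

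The standard modules of \cite{MOSS} are then the $\Delta_x$, and the successive quotients
of their chain of ideals are the $H_i$. A finitely generated module in $\Add\Delta(i)$ is
a finite direct sum of standard modules, by the Krull--Schmidt theorem. By Proposition
\ref{trunc}, $P_x\in\F_f(\Delta)$ if and only if $U_x$ has a finite filtration by
standard modules of levels $<\rho(x)$. So our notions of standardly stratified and
ideally standardly stratified agree with theirs. The partition is right noetherian when
each $P_x$ has finitely many non-zero layers. (The further requirement in \cite{MOSS},
that $P_xI_{\le j}=P_x$ for all large $j$, holds for every $j\ge\rho(x)$.)

\begin{cor}\label{homfin}
If $(\La,\tilde{\A})$ has projective layers, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $(\La,\tilde{\A})$ is standardly stratified.
\item[(b)] $(\La,\tilde{\A})$ is ideally standardly stratified and $\tilde{\A}$ is right
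noetherian.
\item[(c)] Every $\Delta_x$ is finitely presented.
\item[(d)] $\B$ is closed under direct sums.
\item[(e)] $\A\cap\B=\Add T$ for some module $T$.
\end{itemize}
\end{cor}
\begin{proof}
Propositions \ref{trunc} and \ref{build} give (a) $\Leftrightarrow$ (b), which recovers
\cite[Corollary B]{MOSS}. The rest follows from Theorems A and B.
\end{proof}

In the examples below, $k$ is a field, $X=S$, $\rho$ is the identity, and an arrow
$s\to t$ lies in $e_s\La e_t$. Each $e_s\La e_t$ has dimension at most one, and vanishes
unless $s$ and $t$ are comparable. The latter property implies (S). Every stratum is $k$,
so $H_s\rad(\La_s)H_s=0$ by Lemma \ref{ss}.

\begin{ex}\label{star}
Let $s\in S$ have infinitely many predecessors. Let $\La$ be the path algebra of the
quiver with vertex set $S$ and one arrow $s\to t$ for each $t<s$. All standard modules
are simple, and each $L_tP_r$ is $\Delta_t$ or zero. So $\La$ is ideally standardly
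stratified. It is not standardly stratified, because $U_s\simeq\bigoplus_{t<s}\Delta_t$
is not finitely generated. Taking $S=\omega+1$, we see that finite presentation cannot be
omitted from Theorem A (b) or (c).
\end{ex}

\begin{ex}\label{ray}
Let $s_0>s_1>\cdots$ in $S$. Let $\La$ be the path algebra of the quiver with vertex set
$S$ and arrows $s_0\to s_1\to\cdots$. Again the standard modules are simple and each
$L_tP_r$ is $\Delta_t$ or zero, so $\La$ is ideally standardly stratified. We have
$U_{s_n}\simeq P_{s_{n+1}}$, and the other $U_r$ vanish. So each $\Delta_r$ is finitely
presented of projective dimension at most one. But $P_{s_0}$ has no simple submodule, so
$P_{s_0}\notin\F(\Delta)$. Hence (M) cannot be omitted from Theorem A (b) or (c).
\end{ex}

\begin{proof}[\bf Proof of Theorem D]
Suppose that all sets $\{t:t\le s\}$ are finite, and let $\La$ be ideally standardly
stratified. Then $S$ is well-founded, and Proposition \ref{build} filters $P_x$ by layers
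$L_tP_x$ with distinct $t$. These are finitely generated, and they vanish unless
$t\le\rho(x)$. So $P_x\in\F_f(\Delta)$. The converse in (a) is Example \ref{star}. In (b)
and (c), sufficiency is Theorem B and necessity is Example \ref{ray}.
\end{proof}

Our final example shows that the noetherian condition of \cite{MOSS} cannot take the
place of (M) over any poset that is not well-founded.

\begin{ex}
Let $s_0>s_1>\cdots$ in $S$. Let $\La$ have a basis consisting of the idempotents $e_t$
with $t\notin\{s_0,s_1,\dots\}$ and of elements $p_{m,n}\in e_{s_m}\La e_{s_n}$, where
either $m\ge n\ge1$ or $m=0\le n$. Here $p_{n,n}=e_{s_n}$ and $p_{l,m}p_{m,n}=p_{l,n}$.
Then $\Delta_{s_0}$ is simple, and $\Delta_t=P_t$ for $t\ne s_0$. For $n\ge1$ we have
$p_{0,n}=p_{0,n+1}p_{n+1,n}\in I_{<s_n}$. So every $P_t$ has exactly one non-zero layer,
namely $\Delta_t$. Thus $\La$ is ideally standardly stratified and satisfies the
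noetherian condition.

However, $P_{s_0}$ has dimension one at every level $s_n$, while each $\Delta_{s_m}$ with
$m\ge1$ is finite dimensional and non-zero at level $s_1$. So the dimension vector of
$P_{s_0}$ is not a sum, finite or infinite, of dimension vectors of standard modules. In
particular $P_{s_0}\notin\F(\Delta)$.
\end{ex}

\end{document}
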